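\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}
\newcommand{\tto}{\Rightarrow}
\newcommand{\rf}{\mathbin{\blacktriangleleft}}
\newcommand{\wc}{\circledast}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathbf V}
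\newcommand{\M}{\mathbf M}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\VCat}{\V\text{-}\mathbf{Cat}}
\newcommand{\Coc}{\mathbb C\mathbf{oc}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pf}{\vec p^{\,\flat}}

\title{A representation theorem for cocompletions in formal category theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18D70, 18D65, 18D60, 18D20, 18N10, 18N15}

\begin{document}

\begin{abstract}
We show that the lax-idempotent pseudomonads with fully faithful unit, on arbitrary 2-categories, are precisely the restrictions of free cocompletions of enriched categories. That is, a 2-category carrying such a pseudomonad embeds fully into $\VCat$, for a locally finitely presentable symmetric monoidal closed category $\V$, in such a way that the pseudomonad becomes the free cocompletion under a class of weights and its algebras become the cocomplete objects. In particular, every such pseudomonad is a cocompletion in a virtual equipment, in the sense of Arkor and McDermott. The proof rests on an embedding theorem for formal category theory: every virtual equipment embeds into some such $\VCat$, fully on tight-cells and on 2-cells, preserving and reflecting composites, right lifts, right extensions, and weighted limits and colimits. Consequently, categories enriched in a bicategory form a full sub-2-category of categories enriched in a symmetric base, with the same limits and colimits.
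\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The process of freely adjoining colimits to a category has a recognisable two-dimensional shape. If $y_A \colon A \to TA$ denotes the free cocompletion under some class of weights, then each functor $A \to TB$ has a left extension along $y_A$, and these extensions are closed under composition. Kock and Z\"oberlein~\cite{Koc95,Zob76} abstracted this behaviour into the notion of \emph{lax-idempotent pseudomonad}, or \emph{KZ-doctrine}, which makes sense on any 2-category. Many examples are known that are not, on the face of it, free cocompletions under weighted colimits: free opfibrations, the exact completion of a finitely complete category, and the symmetric topos, for instance. One calls them cocompletions by analogy. It is natural to ask how literally the analogy may be taken.

Arkor and McDermott~\cite{AM26} recently developed a theory of cocompletions under classes of weights in an arbitrary virtual equipment. Their work places the following three notions in increasing order of generality.
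\begin{enumerate}
  \item Free cocompletions of categories enriched in a complete and cocomplete symmetric monoidal closed category, as studied by Kelly~\cite{Kel82}.
  \item Cocompletions under a class of weights in a virtual equipment.
  \item Lax-idempotent pseudomonads with fully faithful unit.
\end{enumerate}
They show that (2) includes enrichment in bicategories, and they expect that a range of other constructions, such as monoidal cocompletions and lex colimits, are instances of (2) for suitable virtual equipments.

In this paper we show that the three notions coincide, provided that one admits full sub-2-categories in (1). Call a 2-functor a \emph{full embedding} if it is an equivalence on each hom-category.

\begin{theorem*}[\ref{main}]
Let $\K$ be a small 2-category with a 1-cell $y_A \colon A \to TA$ for each object $A$. The following are equivalent.
\begin{enumerate}
  \item The $y_A$ are fully faithful and form the unit of a lax-idempotent pseudomonad.
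  \item There are a locally finitely presentable symmetric monoidal closed category $\V$, a full embedding $S \colon \K \to \VCat$, and a small set $\Psi$ of small weights, such that each $Sy_A$ is a free $\Psi$-cocompletion.
  \item $\K$ is the tight 2-category of a strict virtual equipment in which, for some class of weights $\Phi$, each $y_A$ is a $\Phi$-cocompletion.
\end{enumerate}
In (2), the pseudo algebras and pseudo morphisms are exactly the objects and 1-cells that $S$ sends to $\Psi$-cocomplete $\V$-categories and $\Psi$-cocontinuous $\V$-functors between them.
\end{theorem*}

No limits, colimits or other structure are required of $\K$, and smallness can always be arranged by enlarging the universe. Thus the axioms of Kock and Z\"oberlein, together with full faithfulness of the unit, are a complete axiomatisation of Kelly's free cocompletions.

There are two obstacles to proving this. The first is that a 2-category has no distributors to serve as weights, and the left extensions supplied by a KZ-doctrine need not be pointwise. Even on $\Cat$, there are KZ-doctrines with fully faithful unit that are not cocompletions under any class of $\Set$-weights (Example~\ref{involutions}). We overcome this by defining a distributor in terms of its cocones in the free algebras. In the resulting equipment, every left extension with values in a free algebra is pointwise.

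The second obstacle is that composition of distributors is many-sorted and noncommutative, whereas $\V$ has a single, symmetric, tensor product. This is overcome by the following theorem.

\begin{theorem*}[\ref{embedding}]
For every small virtual equipment $\X$ there are a locally finitely presentable symmetric monoidal closed category $\V$ and a functor $S \colon \X \to \VCat$ that is bijective on 2-cells with a given frame and is a full embedding on tight 2-categories. It preserves and reflects restrictions, composites, right lifts, right extensions, and weighted limits and colimits.
\end{theorem*}

The idea is to adjoin a symmetry freely to the loose-cells of $\X$. By itself this destroys right lifts, since it allows a loose-cell to be moved to any position in a chain. However, each loose-cell becomes a bimodule over the loose-identities, and linearity with respect to these actions forces it back into its proper place (Lemma~\ref{position}).

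\subsection{Outline of the paper}

In Section~\ref{background} we recall the three notions of cocompletion and state the results about them that we use. In Section~\ref{base} we construct the base $\V$ associated to a virtual equipment. In Section~\ref{embedding-section} we prove the embedding theorem and determine its effect on cocompletions. In Section~\ref{cocones}, which is independent of the two preceding sections, we construct a virtual equipment from a KZ-doctrine. The two constructions are combined in Section~\ref{representation}, and Section~\ref{examples} gives examples.

\subsection{Related work}

For a fixed base $\V$, Power, Cattani and Winskel~\cite{PCW00} characterised the free cocompletions on $\VCat$ as the lax-idempotent 2-monads satisfying a density condition. Di Liberti, Tarantino and Ye~\cite[\S1.2]{DTY26} give an analogue for the lex colimits of Garner and Lack~\cite{GL12}. In these results the 2-category is fixed and pointwiseness is a hypothesis. Fujii and Lack~\cite{FL24} showed that fibrations are categories enriched in a certain bicategory that admit certain powers. As observed in \cite[\S10]{AM26}, this exhibits one particular doctrine as an enriched completion.

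For a general 2-category, Walker~\cite{Wal18} showed that a KZ-doctrine with fully faithful unit satisfies the axioms of a Yoneda structure, apart from the right ideal property, with respect to the admissible 1-cells of Bunge and Funk~\cite{BF99}. Di Liberti and Loregian~\cite{DL19} obtain a proarrow equipment~\cite{Woo82} from the Kleisli bicategory when each $Tf$ has a right adjoint. We make no admissibility assumption.

The closest antecedent of our embedding theorem is due to Myers~\cite{Mye20}, who embeds a virtual equipment $\X$ into the categories enriched in $\X$ itself, fully on tight-cells and 2-cells and preserving composites. Construction~\ref{S} is his construction by generalised elements, followed by a change of base. What is new is that the base can be made symmetric monoidal closed while retaining fullness, right lifts, right extensions and cocompletions. The realisation of noncommutative tensor products by bimodules also appears in Hai's embedding theorem for abelian monoidal categories~\cite{Hai02}. The loose-cells of Section~\ref{cocones} are a many-object form of Tambara modules~\cite{Tam06,PS08}, which were used as proarrows by Stroi\'nski~\cite{Str24}. That section is also close in spirit to the adjoining of adjoints by Dawson, Par\'e and Pronk~\cite{DPP03}.

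\subsection{Size conventions}

We fix a Grothendieck universe and call its elements \emph{small}. A 2-category or virtual equipment is small if its cells of every kind form a small set. As with other embedding theorems, the results apply to a large structure after passing to a universe in which it is small.

\section{Three notions of cocompletion}
\label{background}

\subsection{Virtual equipments}

We follow the terminology of \cite[\S2]{AM26}; see also \cite{CS10}. A virtual double category has objects, tight-cells $A \to B$, loose-cells $B \lto A$, and 2-cells. A \emph{chain} $\vec p \colon A_m \lto A_0$ is a list of loose-cells $p_i \colon A_i \lto A_{i-1}$, for $1 \le i \le m$. The \emph{frame} of a 2-cell consists of such a chain (its domain), a loose-cell $q \colon B \lto A$ (its codomain), and tight-cells $A_0 \to A$ and $A_m \to B$ (its \emph{sides}). A 2-cell is \emph{globular}, written $\vec p \tto q$, if its sides are identities. This requires $\vec p$ and $q$ to be parallel.

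A globular 2-cell $\vec p \tto p$ is \emph{opcartesian} if, for all chains $\vec r$ and $\vec s$, each 2-cell with domain $(\vec r, \vec p, \vec s)$ factors through it via a unique 2-cell with domain $(\vec r, p, \vec s)$. In this case $p$ is the \emph{composite} $p_1 \odot \cdots \odot p_m$. The 2-cell is \emph{left-opcartesian} if the condition holds whenever $\vec r$ is empty.

In a \emph{virtual equipment}, each object $A$ has a loose-identity $U_A$ with an opcartesian 2-cell $\eta \colon () \tto U_A$, and each loose-cell $q$ has \emph{restrictions} $q(f, g)$. The latter come with \emph{cartesian} 2-cells, by means of which 2-cells into $q$ with sides $(ff', gg')$ correspond to 2-cells into $q(f, g)$ with sides $(f', g')$. Hence opcartesianness need only be tested on globular 2-cells. We write $A(f, g)$ for $U_A(f, g)$ and choose $q(1, 1) = q$. The virtual equipment is \emph{strict} if restriction is strictly functorial; we assume this only where stated. By \cite[Theorem~7.16]{CS10}, the canonical 2-cells exhibit restrictions as composites:
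\begin{equation}
  \label{restriction-composite}
  q(f, g) \cong A(f, 1) \odot q \odot B(1, g).
\end{equation}
The \emph{tight 2-category} consists of the objects and tight-cells, a 2-cell from $f$ to $g \colon A \to B$ being a nullary 2-cell into $U_B$ with sides $(f, g)$.

We shall repeatedly use the universal property of $\eta$ in the following form.
\begin{itemize}
  \item[(U)] Two 2-cells with the same frame are equal if they agree after substituting $\eta$ for some of the loose-identities in their domain.
\end{itemize}
We denote by $\lambda \colon U_A, p \tto p$ and $\rho \colon p, U_B \tto p$ the 2-cells that give $1_p$ on substituting $\eta$. For $f \colon A \to B$, we denote by $U_f$ the 2-cell from $U_A$ to $U_B$ with sides $(f, f)$ that commutes with $\eta$.

\subsection{Colimits and cocompletions in a virtual equipment}

A \emph{weight} is a nonempty chain; nothing is lost by this, as an empty chain may be replaced by a loose-identity. A 2-cell $\vec p, s \tto q$ exhibits $s$ as the \emph{right lift} $q \rf \vec p$ if it induces a bijection between 2-cells $\vec r \tto s$ and 2-cells $\vec p, \vec r \tto q$, for each chain $\vec r$. \emph{Right extensions} are dual. Right lifts are stable under restriction~\cite[Lemma~2.24]{AM26}:
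\begin{equation}
  \label{lift-restriction}
  (q \rf \vec p)(e, b) \cong q(1, b) \rf (p_1, \ldots, p_{m-1}, p_m(1, e)).
\end{equation}

Given a weight $\vec p \colon Y \lto X$ and a tight-cell $f \colon X \to B$, a \emph{cocone} is a tight-cell $c \colon Y \to B$ with a 2-cell $\vec p \tto B(f, c)$. It is the \emph{colimit} $\vec p \wc f$ if the induced 2-cell $\vec p, B(c, 1) \tto B(f, 1)$ exhibits a right lift. Limits are dual. A colimit weighted by $E(j, 1)$ is a \emph{pointwise left extension} along $j \colon A \to E$. The tight-cell $j$ is \emph{fully faithful} if the canonical 2-cell $U_A \tto E(j, j)$ is invertible, and \emph{dense} if the identity cocone exhibits $1_E$ as $E(j, 1) \wc j$.

\begin{definition}[{cf.\ \cite[Definition~2.30]{AM26}}]
Let $j \colon A \to E$ be a tight-cell. A colimit $c = \vec p \wc f$ in $E$ is \emph{$j$-absolute} if the induced 2-cell $E(j, f), \vec p \tto E(j, c)$ is left-opcartesian. It is \emph{strongly $j$-absolute} if this 2-cell is opcartesian.
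\end{definition}

The two notions agree if all composites exist, by uniqueness of left-composites. They also agree if all right lifts exist~\cite[Lemma~2.21]{AM26}.

Let $\Phi$ be a class of weights in a strict virtual equipment. A loose-cell $q$ into a $\Phi$-cocomplete object is \emph{$\Phi$-exact} if $q(\vec p \wc f, 1) \cong q(f, 1) \rf \vec p$ canonically for all $\Phi$-colimits. A \emph{$\Phi$-cocompletion}~\cite[Definition~6.8]{AM26} is a tight-cell $j \colon A \to E$ into a $\Phi$-cocomplete object with two universal properties. First, each tight-cell from $A$ to a $\Phi$-cocomplete object has an essentially unique $\Phi$-cocontinuous extension to $E$, given by pointwise left extension. Second, each loose-cell into $A$ has an essentially unique $\Phi$-exact extension, given by right lifting through $E(j, 1)$.

The \emph{saturation} $\Phi^\wc$ is the largest class of weights having the same cocomplete objects and exact loose-cells as $\Phi$. It is closed under $p \mapsto p(1, e)$ and has the same cocompletions as $\Phi$ \cite[Lemmas~6.7 \& 6.10]{AM26}.

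\begin{proposition}[{\cite[Theorem~6.19 \& Lemma~2.34]{AM26}}]
\label{AM}
A tight-cell $j \colon A \to E$ in a strict virtual equipment is a $\Phi$-cocompletion if and only if $j$ is dense and fully faithful, $E$ admits all $\Phi$-colimits and these are $j$-absolute, $E(j, 1) \in \Phi^\wc$, and all right lifts through $E(j, 1)$ exist.
\end{proposition}

\subsection{Enriched cocompletions}

Let $\V$ be a complete and cocomplete symmetric monoidal closed category. We write $\VCat$ both for the virtual equipment of small $\V$-categories, $\V$-functors and $\V$-distributors and for its tight 2-category. It has all composites, right lifts and right extensions. We write composition in a $\V$-category as $\A(a, a') \otimes \A(a', a'') \to \A(a, a'')$. A monoid $R$ is then a one-object $\V$-category whose presheaves are the left $R$-modules. Distributors between monoids are bimodules, their composites are tensor products $\otimes_R$, and their right lifts are the objects $\hom_R$ of left-linear maps.

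A \emph{small weight} is a presheaf on a small $\V$-category. For a class $\Psi$ of small weights and a small $\V$-category $\A$, let $\Psi(\A)$ be the closure of the representables in $[\A\op, \V]$ under $\Psi$-colimits. A \emph{free $\Psi$-cocompletion} is a $\V$-functor equivalent under $\A$ to the inclusion $j \colon \A \to \Psi(\A)$.

\begin{proposition}[{\cite[Theorem~5.35]{Kel82}}]
\label{Kelly}
Let $\B$ be $\Psi$-cocomplete. Every $\V$-functor $\A \to \B$ has a pointwise left extension along $j$, and a $\V$-functor $\Psi(\A) \to \B$ is the pointwise left extension of its restriction if and only if it is $\Psi$-cocontinuous.
\end{proposition}

It follows that $\A$ is $\Psi$-cocomplete if and only if $j$ has a left adjoint $\ell$, which is then the extension of $1_\A$ (cf.\ \cite[Proposition~6.27]{AM26}). In this case each $\Psi$-colimit in $\A$ is the image under $\ell$ of one in $\Psi(\A)$, so $h \colon \A \to \B$ is $\Psi$-cocontinuous if and only if $h\ell$ is.

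\subsection{KZ-doctrines}

Left extensions in a 2-category are not assumed to be pointwise in any sense.

\begin{definition}[{\cite[Definition~3.1]{MW12}}]
\label{KZ}
A \emph{KZ-doctrine} on a 2-category $\K$ is a family of 1-cells $y_A \colon A \to TA$, indexed by the objects of $\K$, such that
\begin{enumerate}
  \item each $f \colon A \to TB$ has a left extension $f^\sharp \colon TA \to TB$ along $y_A$, whose unit $c_f \colon f \tto f^\sharp y_A$ is invertible;
  \item the identity 2-cell exhibits $1_{TA}$ as the left extension of $y_A$ along itself;
  \item for $f \colon A \to TB$ and $g \colon B \to TC$, the 1-cell $g^\sharp$ preserves the left extension $f^\sharp$.
\end{enumerate}
It is \emph{fully faithful} if each $y_A$ is fully faithful in $\K$, meaning that each functor $\K(X, y_A)$ is.
\end{definition}

By \cite{MW12}, KZ-doctrines are exactly the units of lax-idempotent pseudomonads. The pseudo algebras are the objects $A$ for which $y_A$ has a left adjoint with invertible counit. The pseudo morphisms are the 1-cells between them that preserve left extensions along the units. See \cite[\S2]{Wal18} for a summary.

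\section{A symmetric base for a virtual equipment}
\label{base}

Throughout this section and the next, $\X$ is a small virtual equipment. We construct a symmetric monoidal closed category in which the objects of $\X$ become monoids and the loose-cells become bimodules.

\subsection{Adjoining a symmetry}

We start from the symmetric monoidal category freely generated by the loose-cells and globular 2-cells of $\X$.

\begin{definition}
An \emph{ordered cell} from a finite family of loose-cells $(p_i)_{i \in J}$ to a loose-cell $q$ comprises a linear order on $J$, for which the family is a chain parallel to $q$, and a globular 2-cell from this chain to $q$. When $J$ is empty, this is just a nullary globular 2-cell into $q$.

The objects of the category $\M$ are the finite lists $\Gamma, \Delta, \ldots$ of loose-cells, which need not be chains. A morphism $(p_1, \ldots, p_m) \to (q_1, \ldots, q_n)$ is a function $u \colon \{1, \ldots, m\} \to \{1, \ldots, n\}$ together with an ordered cell from $(p_i)_{u(i) = k}$ to $q_k$ for each $k$. Morphisms are composed by composing the functions, ordering the fibres lexicographically, and composing the 2-cells in $\X$. Concatenation and permutation of lists make $\M$ a small symmetric strict monoidal category.
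\end{definition}

We equip the presheaf category $\widehat\M$ with its convolution symmetric monoidal closed structure~\cite{Day70}, and write $[\Gamma]$ for the presheaf represented by $\Gamma$. The unit $I$ is represented by the empty list, and
\[ [\Gamma] \otimes [\Delta] \cong [\Gamma, \Delta], \qquad \hom([\Gamma], F)(\Delta) \cong F(\Gamma, \Delta). \]
By (U), the 2-cells $\eta$, $\lambda$ and $\rho$ make $R_A := [U_A]$ a monoid, and make $[p]$ an $(R_A, R_B)$-bimodule for each $p \colon B \lto A$.

Let $x \colon \Gamma \to q$ be a morphism of $\M$, where $\Gamma = (p_1, \ldots, p_n)$, and let $A$ be an object. There are four ways to obtain from $x$ a morphism $(\Gamma, U_A) \to q$. We may let $U_A$ act on the left of an entry $p_i$ with codomain $A$, or on the right of an entry $p_i$ with domain $A$, and then apply $x$. Call the results $x\lambda_i$ and $x\rho_i$. Alternatively, if $q$ has codomain or domain $A$, we may apply $x$ and then let $U_A$ act on the left or right of $q$. Call the results $\lambda x$ and $\rho x$. The following observation is the key to the construction: these four operations detect the order underlying $x$.

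\begin{lemma}
\label{position}
Whenever both sides are defined:
\begin{enumerate}
  \item $x\rho_i = x\lambda_k$ if and only if $k$ immediately follows $i$ in the order underlying $x$;
  \item $x\lambda_i = \lambda x$ if and only if $i$ is first in this order;
  \item $x\rho_i = \rho x$ if and only if $i$ is last in this order.
\end{enumerate}
\end{lemma}

\begin{proof}
The orders underlying $x\lambda_i$, $x\rho_i$, $\lambda x$ and $\rho x$ are obtained from that of $x$ by inserting the new entry immediately before $i$, immediately after $i$, at the start, and at the end, respectively. In each case, substituting $\eta$ for the new entry returns the 2-cell underlying $x$. By (U), two of these morphisms are therefore equal exactly when they insert the new entry at the same position.
\end{proof}

For a weight $\vec p \colon A_m \lto A_0$, define the $(R_{A_0}, R_{A_m})$-bimodule
\[ \langle \vec p \rangle := [p_1] \otimes_{R_{A_1}} \cdots \otimes_{R_{A_{m-1}}} [p_m] \]
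in $\widehat\M$. It is the quotient of $[\vec p]$ that coequalises the $m - 1$ pairs of maps
\[ [p_1, \ldots, p_i, U_{A_i}, p_{i+1}, \ldots, p_m] \rightrightarrows [\vec p] \]
given by $\rho$ and $\lambda$. In particular, it is a finite colimit of representables.

\begin{lemma}
\label{homs}
Let $\vec p$ be a weight, $q$ a loose-cell, and $\Delta$ a list. Then $\hom(\langle \vec p \rangle, [q])(\Delta)$ is the set of morphisms $(\vec p, \Delta) \to q$ in whose order $p_1, \ldots, p_m$ occur consecutively and in that sequence.

If $\vec p$ and $q$ have the same codomain, the subobject of left-linear maps consists of those morphisms in which this block comes first. If they have the same domain, the subobject of right-linear maps consists of those in which it comes last.
\end{lemma}

\begin{proof}
Since $\hom(-, [q])$ sends colimits to limits, $\hom(\langle \vec p \rangle, [q])(\Delta)$ is the set of $x \colon (\vec p, \Delta) \to q$ with $x\rho_i = x\lambda_{i+1}$ for $1 \le i < m$. Since $R_{A_0} \otimes [\vec p] \to R_{A_0} \otimes \langle \vec p \rangle$ is an epimorphism, left-linearity is the equation $x\lambda_1 = \lambda x$. Likewise, right-linearity is the equation $x\rho_m = \rho x$. Now apply Lemma~\ref{position}.
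\end{proof}

Taking $\Delta$ to be empty, we see that each 2-cell $w \colon \vec p \tto p$ induces a bimodule map $\langle w \rangle \colon \langle \vec p \rangle \to [p]$.

\begin{lemma}
\label{opcartesian}
For a weight $\vec p$, a 2-cell $w \colon \vec p \tto p$ is opcartesian if and only if $\hom(\langle w \rangle, [q])$ is invertible for every loose-cell $q$.
\end{lemma}

\begin{proof}
Replacing $p$ by the block $\vec p$ is a bijection from the orders on $(p, \Delta)$ to those orders on $(\vec p, \Delta)$ that appear in Lemma~\ref{homs}. As $p$ and $\vec p$ are parallel, an order gives a chain parallel to $q$ if and only if its image does. The component of $\hom(\langle w \rangle, [q])$ at $\Delta$ is thus the coproduct, over all orderings of $(p, \Delta)$ as such a chain $(\vec r, p, \vec s)$, of the functions
\[ \{ \vec r, p, \vec s \tto q \} \to \{ \vec r, \vec p, \vec s \tto q \} \]
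given by precomposing $w$. These are all bijective precisely when $w$ is opcartesian.
\end{proof}

\subsection{The base}

The map $\langle w \rangle$ need not be invertible when $w$ is opcartesian, so we localise in order to make it so.

\begin{definition}
Denote by $\V$ the full subcategory of $\widehat\M$ spanned by the presheaves $F$ for which $\hom(\langle w \rangle, F)$ is invertible for every opcartesian 2-cell $w$ with nonempty domain.
\end{definition}

\begin{proposition}
$\V$ is a locally finitely presentable reflective subcategory of $\widehat\M$ containing $[q]$ for every loose-cell $q$. It is symmetric monoidal closed, with the same internal hom as $\widehat\M$, and the reflection $L \colon \widehat\M \to \V$ is strong monoidal.
\end{proposition}

\begin{proof}
Each $[q]$ lies in $\V$ by Lemma~\ref{opcartesian}. A presheaf lies in $\V$ if and only if it is orthogonal to all the maps $\langle w \rangle \otimes [\Delta]$. These form a small set of maps between finitely presentable presheaves, so $\V$ is reflective and locally finitely presentable~\cite[Theorem~1.39]{AR94}. If $F \in \V$ and $G \in \widehat\M$, then $\hom(G, F) \in \V$, because $\hom(\langle w \rangle, \hom(G, F)) \cong \hom(G, \hom(\langle w \rangle, F))$. The remaining claims follow from Day's reflection theorem~\cite{Day72}.
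\end{proof}

For $F \in \V$ we have $\hom(LG, F) \cong \hom(G, F)$. In particular, a map from a tensor product of objects of $\V$ to an object of $\V$ is the same thing whether the tensor product is taken in $\V$ or in $\widehat\M$. Thus $R_A$ is a monoid and $[p]$ a bimodule in $\V$. We write
\[ \pf := L\langle \vec p \rangle, \]
which is the tensor product of the bimodules $[p_1], \ldots, [p_m]$ computed in $\V$.

\begin{theorem}
\label{bimodules}
Let $\vec p$ be a weight with codomain $A$ and let $q$ be any loose-cell.
\begin{enumerate}
  \item Morphisms $\pf \to [q]$ in $\V$ are in bijection with globular 2-cells $\vec p \tto q$. In particular, there are none unless $\vec p$ and $q$ are parallel. Every such morphism is a bimodule map.
  \item A 2-cell $\vec p \tto q$ is opcartesian if and only if the corresponding morphism $\pf \to [q]$ is invertible.
  \item A 2-cell $\varpi \colon \vec p, s \tto q$ exhibits a right lift if and only if the induced map $[s] \to \hom_{R_A}(\pf, [q])$ is invertible. The dual statement holds for right extensions and right-linear maps.
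\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is Lemma~\ref{homs} with $\Delta$ empty.

(2) If $w$ is opcartesian, then every object of $\V$ is orthogonal to $\langle w \rangle$, so $L\langle w \rangle$ is invertible. Conversely, if $L\langle w \rangle$ is invertible, then so is $\hom(\langle w \rangle, [q'])$ for each loose-cell $q'$, and Lemma~\ref{opcartesian} applies.

(3) By Lemma~\ref{homs}, the component of the induced map at $\Delta$ is the coproduct, over all orderings of $\Delta$ as a chain $\vec r$ parallel to $s$, of the functions
\[ \{ \vec r \tto s \} \to \{ \vec p, \vec r \tto q \} \]
given by pasting with $\varpi$. These are all bijective precisely when $\varpi$ exhibits a right lift. For right extensions, the block $\vec p$ comes last rather than first.
\end{proof}

\section{The embedding theorem}
\label{embedding-section}

The monoid $R_A$ records the loose-cells into and out of $A$. To record the tight-cells too, we enlarge it to a Morita equivalent $\V$-category.

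\subsection{Generalised elements}

Let $\phi$ be a 2-cell with domain $\vec p \colon A_m \lto A_0$, codomain $q$ and sides $(f, g)$, and let $a_i \colon X_i \to A_i$ be tight-cells for $0 \le i \le m$. Precomposing $\phi$ with cartesian 2-cells and factoring the result through a cartesian 2-cell gives a globular 2-cell
\[ p_1(a_0, a_1), \ldots, p_m(a_{m-1}, a_m) \tto q(fa_0, ga_m), \]
and hence a morphism of $\V$
\[ \phi_{a_0, \ldots, a_m} \colon [p_1(a_0, a_1)] \otimes \cdots \otimes [p_m(a_{m-1}, a_m)] \to [q(fa_0, ga_m)]. \]
We call these the \emph{components} of $\phi$. By uniqueness of factorisations, taking components respects identities and composition of 2-cells.

\begin{construction}[{cf.\ \cite{Mye20}}]
\label{S}
We define a functor of virtual double categories $S \colon \X \to \VCat$.
\begin{enumerate}
  \item The objects of $SA$ are the tight-cells $a \colon X \to A$, for all $X$, and $SA(a, a') := [A(a, a')]$. Identities and composition are the components of $\eta$ and of $\lambda \colon U_A, U_A \tto U_A$.
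  \item For $f \colon A \to B$, the $\V$-functor $Sf$ sends $a$ to $fa$, and acts on homs by the components of $U_f$.
  \item For $p \colon B \lto A$, the $\V$-distributor $Sp$ is given by $Sp(a, b) := [p(a, b)]$. Its actions are the components of $\lambda$ and $\rho$.
  \item For a 2-cell $\phi$, the $\V$-natural transformation $S\phi$ is the family of components of $\phi$.
\end{enumerate}
Each axiom for a $\V$-category, $\V$-functor, $\V$-distributor or $\V$-natural transformation equates the components of two 2-cells that become equal on substituting $\eta$ for the acting loose-identities. Each therefore holds by (U).
\end{construction}

Note that $SU_A$ is the hom-distributor of $SA$. The full sub-$\V$-category of $SA$ on the object $1_A$ is $R_A$, and we denote its inclusion by $i_A \colon R_A \to SA$. The restriction $Sp(1_A, 1_B)$ is the bimodule $[p]$.

\begin{lemma}
\label{Morita}
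The $\V$-distributor $SA(1, i_A) \colon R_A \lto SA$ is an equivalence in the bicategory of $\V$-distributors.
\end{lemma}

\begin{proof}
It is left adjoint to $SA(i_A, 1)$, and the unit is invertible because $i_A$ is fully faithful. The component of the counit at $(a, a')$ is the map
\[ [A(a, 1)] \otimes_{R_A} [A(1, a')] \to [A(a, a')] \]
induced by the canonical 2-cell $A(a, 1), A(1, a') \tto A(a, a')$. This 2-cell is opcartesian by \eqref{restriction-composite}, so the map is invertible by Theorem~\ref{bimodules}(2).
\end{proof}

\begin{lemma}
\label{rigidity}
Every $\V$-functor $R_X \to SB$ is equal to $Sf \circ i_X$ for a unique tight-cell $f \colon X \to B$.
\end{lemma}

\begin{proof}
Such a $\V$-functor comprises a tight-cell $f$ with codomain $B$ and a monoid map $[U_X] \to [B(f, f)]$. By Theorem~\ref{bimodules}(1), the latter is a globular 2-cell $U_X \tto B(f, f)$, so $f$ has domain $X$. By (U), this 2-cell is determined by the requirement that it preserve the unit.
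\end{proof}

\begin{theorem}
\label{embedding}
The functor $S \colon \X \to \VCat$ has the following properties.
\begin{enumerate}
  \item It is bijective on 2-cells with any given frame.
  \item Every $\V$-functor $SA \to SB$ is isomorphic to $Sf$ for some tight-cell $f \colon A \to B$. Hence $S$ is a full embedding on tight 2-categories.
  \item It preserves and reflects cartesian 2-cells, opcartesian 2-cells, right lifts and right extensions. Hence it preserves and reflects full faithfulness, density, and weighted limits and colimits.
\end{enumerate}
\end{theorem}

\begin{proof}
$S$ preserves loose-identities by construction. It preserves cartesian 2-cells, because their components are the isomorphisms $[q(f, g)(a, b)] \cong [q(fa, gb)]$. For (1), it therefore suffices to consider globular 2-cells with nonempty domain.

By Lemma~\ref{Morita}, the assignment $P \mapsto P(1_A, 1_B)$ is a biequivalence from the bicategory of $\V$-distributors between the $\V$-categories $SA$ to the bicategory of bimodules between the monoids $R_A$. It sends $Sp$ to $[p]$. Thus, by taking components at identity tight-cells, 2-cells $Sp_1, \ldots, Sp_m \tto Sq$ correspond bijectively to bimodule maps $\pf \to [q]$. Now (1) follows from Theorem~\ref{bimodules}(1).

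A biequivalence reflects invertible 2-cells, right lifts and right extensions. Hence Theorem~\ref{bimodules}(2) and (3) show that $S$ preserves opcartesian 2-cells, right lifts and right extensions. By (1), a universal property of $S\phi$ implies the same universal property of $\phi$. This proves (3).

For (2), let $F \colon SA \to SB$ be a $\V$-functor. By Lemma~\ref{rigidity}, $F \circ i_A = Sf \circ i_A$ for some $f \colon A \to B$. Hence $SB(1, F) \odot SA(1, i_A) \cong SB(1, Sf) \odot SA(1, i_A)$. Lemma~\ref{Morita} gives $SB(1, F) \cong SB(1, Sf)$, and so $F \cong Sf$ by the Yoneda lemma.
\end{proof}

\subsection{Cocompleteness and cocompletions}

Cocompleteness quantifies over all diagrams of a given shape, and a free cocompletion has a universal property with respect to all cocomplete $\V$-categories, including those outside the image of $S$. We show that $S$ nevertheless respects both notions. For a weight $\vec p \colon Y \lto X$, we regard the left $R_X$-module $\pf$ as a small weight. For a class of weights $\Phi$, we write $\Phi^\flat := \{ \pf \mid \vec p \in \Phi \}$, which is a small set.

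\begin{proposition}
\label{colimits}
Let $\vec p \colon Y \lto X$ be a weight and $f \colon X \to B$ a tight-cell. There is a bijection, natural in $B$, between $\vec p$-weighted cocones for $f$ and $\pf$-weighted cocones for $Sf \circ i_X$, under which colimits correspond to colimits.

Consequently, $B$ is $\Phi$-cocomplete if and only if $SB$ is $\Phi^\flat$-cocomplete, and a tight-cell $h$ is $\Phi$-cocontinuous if and only if $Sh$ is $\Phi^\flat$-cocontinuous. The dual statements hold for limits.
\end{proposition}

\begin{proof}
A $\pf$-weighted cocone comprises an object $c$ of $SB$ and a map of left $R_X$-modules $\pf \to SB(f, c) = [B(f, c)]$, where the action on the codomain is $\lambda$ by (U). By Theorem~\ref{bimodules}(1), this forces $c$ to have domain $Y$, and is the same as a 2-cell $\vec p \tto B(f, c)$.

The cocone is colimiting in $SB$ when $[B(c, b)] \to \hom_{R_X}(\pf, [B(f, b)])$ is invertible for every object $b$. By Theorem~\ref{bimodules}(3), this says that it exhibits $B(c, b)$ as $B(f, b) \rf \vec p$ for every $b$. By \eqref{lift-restriction}, this is equivalent to the case $b = 1_B$, which is the definition of a colimit in $\X$. The consequences follow because, by Lemma~\ref{rigidity}, every diagram $R_X \to SB$ has the form $Sf \circ i_X$.
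\end{proof}

\begin{theorem}
\label{cocompletions}
Let $\Phi$ be a class of weights in $\X$ and let $j \colon A \to E$ be a tight-cell. Assume the following.
\begin{enumerate}
  \item $j$ is dense and fully faithful.
  \item $E$ is $\Phi$-cocomplete, and its $\Phi$-colimits are strongly $j$-absolute.
  \item $E(j, e) \in \Phi$ for every tight-cell $e$ with codomain $E$.
\end{enumerate}
Then $Sj \colon SA \to SE$ is a free $\Phi^\flat$-cocompletion.
\end{theorem}

\begin{proof}
By (1) and Theorem~\ref{embedding}, $Sj$ is dense and fully faithful. So the nerve $N \colon SE \to [(SA)\op, \V]$, given by $e \mapsto SE(Sj-, e)$, is fully faithful, and $N \circ Sj$ is isomorphic to the Yoneda embedding. It remains to identify the replete image of $N$ with $\Phi^\flat(SA)$.

By Proposition~\ref{colimits}, $SE$ is $\Phi^\flat$-cocomplete, and each of its $\Phi^\flat$-colimits arises from a colimit $c = \vec p \wc f$ in $E$, where $\vec p \colon Y \lto X$ is in $\Phi$. By Lemma~\ref{Morita}, evaluation at $1_A$ is an equivalence from presheaves on $SA$ to left $R_A$-modules. Hence $N$ preserves this colimit if and only if the comparison
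\[ [E(j, f)] \otimes_{R_X} \pf \to [E(j, c)] \]
is invertible. This holds by (2) and Theorem~\ref{bimodules}(2). The replete image of $N$ is therefore closed under $\Phi^\flat$-colimits, and so contains $\Phi^\flat(SA)$.

Conversely, let $e$ be an object of $SE$. By density and \eqref{lift-restriction}, we have $E(e, 1) \cong E(j, 1) \rf E(j, e)$, so that $e = E(j, e) \wc j$. By (3) and Proposition~\ref{colimits}, $e$ is a $\Phi^\flat$-colimit of $Sj \circ i_A$. Hence $Ne$ is a $\Phi^\flat$-colimit of representables.
\end{proof}

\begin{corollary}
\label{AM-cocompletions}
Suppose that $\X$ is strict and has either all composites or all right lifts. For every class of weights $\Phi$, the functor $S$ sends $\Phi$-cocompletions to free $(\Phi^\wc)^\flat$-cocompletions. Dually, it sends completions to free completions.
\end{corollary}

\begin{proof}
A $\Phi$-cocompletion $j$ is a $\Phi^\wc$-cocompletion, and $j$-absolute colimits are strongly $j$-absolute under either hypothesis. By Proposition~\ref{AM} and the closure of $\Phi^\wc$ under $p \mapsto p(1, e)$, Theorem~\ref{cocompletions} applies to $\Phi^\wc$.
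\end{proof}

\begin{remark}
Strong absoluteness cannot be omitted from Theorem~\ref{cocompletions}. If $Sj$ is a free $\Phi^\flat$-cocompletion, then the comparison maps in the proof are invertible, so condition (2) holds by Theorem~\ref{bimodules}(2).
\end{remark}

\section{The equipment of a KZ-doctrine}
\label{cocones}

We now construct a virtual equipment from a KZ-doctrine. The Kleisli bicategory does not suffice, as it contains a conjoint for $f$ only when $Tf$ has a right adjoint. Instead we use the fact that a weight $p \colon B \lto A$ determines, for each $u \colon A \to Z$ and $v \colon B \to Z$, a set of $p$-weighted cocones from $u$ to $v$. We take these sets as the definition of a loose-cell.

\subsection{Cocone systems}

Let $\K$ be a small 2-category and let $\Z$ be a set of its objects. For parallel 1-cells $u$ and $u'$, we write $\K(u, u')$ for the set of 2-cells $u \tto u'$.

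\begin{definition}[{cf.\ \cite{Tam06,PS08}}]
A \emph{cocone system} $P \colon B \lto A$ comprises the following data.
\begin{enumerate}
  \item For each $Z \in \Z$, a functor $P_Z \colon \K(A, Z)\op \times \K(B, Z) \to \Set$. We write its action on $x \in P_Z(u, v)$ as $\beta \circ x \circ \alpha$.
  \item For each 1-cell $k \colon Z \to Z'$ between objects of $\Z$, functions $P_Z(u, v) \to P_{Z'}(ku, kv)$, written $x \mapsto kx$, that are natural in $u$ and $v$.
\end{enumerate}
We require that $1x = x$ and $k'(kx) = (k'k)x$, and that, for each 2-cell $\theta \colon k \tto k'$,
\begin{equation}
  \label{dinaturality}
  \theta v \circ kx = k'x \circ \theta u.
\end{equation}
\end{definition}

The identity cocone system is $(U_A)_Z(u, u') := \K(u, u')$, on which $k$ acts by whiskering. The composite of $P \colon B \lto A$ and $Q \colon C \lto B$ is
\[ (P \odot Q)_Z(u, w) := \int^{v \in \K(B, Z)} P_Z(u, v) \times Q_Z(v, w), \qquad k[x, x'] := [kx, kx']. \]
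This satisfies \eqref{dinaturality}, since
\[ [kx, \theta w \circ kx'] = [kx, k'x' \circ \theta v] = [\theta v \circ kx, k'x'] = [k'x \circ \theta u, k'x']. \]
The usual associativity and unit isomorphisms for distributors commute with the actions of the 1-cells $k$.

\begin{definition}
The virtual double category $\Coc(\K, \Z)$ has the objects and 1-cells of $\K$ as its objects and tight-cells, and cocone systems as its loose-cells. A 2-cell with domain $(P_1, \ldots, P_m)$, codomain $Q$ and sides $(f, g)$ is a family of functions
\[ Q_Z(u, v) \to (P_1 \odot \cdots \odot P_m)_Z(uf, vg) \]
that is natural in $u$ and $v$ and commutes with the actions of the 1-cells $k$. The composite of $\phi_1, \ldots, \phi_n$ with $\psi$ applies first $\psi$ and then $[x_1, \ldots, x_n] \mapsto [\phi_1 x_1, \ldots, \phi_n x_n]$.
\end{definition}

The direction of these functions reflects the fact that cocones are contravariant in the weight. By construction, $\Coc(\K, \Z)$ underlies a pseudo double category. So it has loose-identities and all composites, and a globular 2-cell is opcartesian precisely when its functions are bijective.

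\begin{lemma}
$\Coc(\K, \Z)$ is a virtual equipment, in which
\begin{equation}
  \label{cospan}
  C(f, g)_Z(u, v) \cong \int^{k \in \K(C, Z)} \K(u, kf) \times \K(kg, v).
\end{equation}
In particular, $E(j, 1)_Z(u, v) \cong \K(u, vj)$.
\end{lemma}

\begin{proof}
For any 1-cells $f$ and $g$, the families $f^*_Z(u, u') := \K(u, u'f)$ and $(g_*)_Z(v', v) := \K(v'g, v)$ are cocone systems under whiskering. Define $Q(f, g) := f^* \odot Q \odot g_*$. By the Yoneda lemma, precomposition with $x \mapsto [1, x, 1]$ is a bijection from natural families $Q(f, g)_Z(u, v) \to P_Z(uf', vg')$ to natural families $Q_Z(u', v') \to P_Z(u'ff', v'gg')$. Every element of $Q(f, g)$ has the form $\beta \circ [1, x, 1] \circ \alpha$, so one family commutes with the actions if and only if the other does. Thus $Q(f, g)$ is a restriction. Taking $Q = U_C$ gives \eqref{cospan}.
\end{proof}

The next lemma confirms that the elements of a cocone system are its cocones.

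\begin{lemma}
\label{Yoneda}
Let $Z \in \Z$, let $f \colon A \to Z$ and $g \colon B \to Z$ be 1-cells, and let $P \colon B \lto A$ be the composite of a chain. Evaluation at the identity 2-cell of $1_Z$ is a bijection from the 2-cells with domain this chain, codomain $U_Z$ and sides $(f, g)$ to the set $P_Z(f, g)$.

If two such 2-cells correspond to $x \in P_Z(f, g)$ and $x' \in Q_Z(g, h)$, then their composite with $\lambda \colon U_Z, U_Z \tto U_Z$ corresponds to $[x, x']$.
\end{lemma}

\begin{proof}
Such a 2-cell $\phi$ is a family of functions $\K(k, k') \to P_W(kf, k'g)$, for $W \in \Z$ and $k, k' \colon Z \to W$. If $x$ is its value at the identity of $1_Z$, then $\phi(1_k) = kx$, and so $\phi(\theta) = \theta g \circ kx$. Conversely, for any $x$, this formula commutes with the actions and is natural in $k'$. It is natural in $k$ by \eqref{dinaturality}. The last statement holds because $\lambda$ sends $1_k$ to $[1_k, 1_k]$.
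\end{proof}

\begin{proposition}
\label{pointwise}
Let $Z \in \Z$, and suppose that $\gamma \colon f \tto cj$ exhibits $c \colon E \to Z$ as the left extension in $\K$ of $f \colon A \to Z$ along $j \colon A \to E$. Then the cocone $E(j, 1) \tto Z(f, c)$ corresponding to $\gamma$ exhibits $c$ as a pointwise left extension in $\Coc(\K, \Z)$.
\end{proposition}

\begin{proof}
Let $\vec r \colon Z \lto E$ be a chain with composite $Q$. We must show that pasting with the cocone is a bijection from 2-cells $\vec r \tto Z(c, 1)$ to 2-cells $E(j, 1), \vec r \tto Z(f, 1)$. By Lemma~\ref{Yoneda}, this pasting is the function
\[ Q_Z(c, 1_Z) \to \int^{v} \K(f, vj) \times Q_Z(v, 1_Z), \qquad x \mapsto [\gamma, x]. \]
Since $\gamma$ induces isomorphisms $\K(c, v) \cong \K(f, vj)$, natural in $v$, the function is bijective by the Yoneda lemma.
\end{proof}

\subsection{Cocones in free algebras}

\begin{proposition}
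\label{KZ-equipment}
Let $(y_A \colon A \to TA)_A$ be a KZ-doctrine on $\K$, and let $\Z$ be the set of objects of the form $TA$. The following hold in $\Coc(\K, \Z)$.
\begin{enumerate}
  \item Whiskering defines a 2-functor from $\K$ to the tight 2-category, which is the identity on objects and 1-cells. It is bijective on 2-cells between 1-cells $A \to B$ whenever $y_B$ is fully faithful in $\K$.
  \item Each $y_A$ is dense and fully faithful.
  \item For all $f \colon B \to TA$ and $e \colon X \to TB$, the colimit $TB(y_B, e) \wc f$ exists, is given by $f^\sharp e$, and is strongly $y_A$-absolute.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the Yoneda lemma, a 2-cell from $f$ to $g \colon A \to B$ in the tight 2-category is a family of 2-cells $\phi_u \colon uf \tto ug$, indexed by the 1-cells $u \colon B \to Z$ with $Z \in \Z$, that is natural in $u$ and satisfies $\phi_{ku} = k\phi_u$. The 2-functor sends $\alpha$ to $(u\alpha)_u$. Suppose that $y_B$ is fully faithful. Then $\phi_{y_B} = y_B\alpha$ for a unique $\alpha \colon f \tto g$. For any $u$, we have $\phi_{u^\sharp y_B} = u^\sharp y_B \alpha$, and so $\phi_u = u\alpha$ by naturality with respect to the isomorphism $c_u$.

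(2) Density follows from Definition~\ref{KZ}(2) and Proposition~\ref{pointwise}. For $Z \in \Z$ we have $\K(u, ky_A) \cong \K(u^\sharp, k)$, so that \eqref{cospan} gives a bijection
\begin{equation}
  \label{sharp}
  \K(u^\sharp g, v) \cong TA(y_A, g)_Z(u, v), \qquad \beta \mapsto [c_u, \beta],
\end{equation}
for each 1-cell $g$ into $TA$. The canonical 2-cell $U_A \tto TA(y_A, y_A)$ is the function $[\alpha, \beta] \mapsto \beta \circ \alpha$. Under \eqref{sharp}, this is precomposition with $c_u$, which is bijective. So $y_A$ is fully faithful.

(3) First let $e = 1_{TB}$. By Proposition~\ref{pointwise}, $f^\sharp$ is the colimit $TB(y_B, 1) \wc f$. The 2-cell $TA(y_A, f), TB(y_B, 1) \tto TA(y_A, f^\sharp)$ induced by its cocone sends an element $[\alpha, \beta]$, where $\alpha \colon u \tto ky_A$ and $\beta \colon kf^\sharp \tto w$, to
\[ \bigl[\, [\alpha, 1_{kf}],\ \beta y_B \circ kc_f \,\bigr] \in \int^v TA(y_A, f)_Z(u, v) \times \K(v, wy_B). \]
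By \eqref{sharp} and the Yoneda lemma, this coend is $\K(u^\sharp f, wy_B)$. Taking $k = u^\sharp$ and $\alpha = c_u$, the 2-cell is identified with the function
\[ \K(u^\sharp f^\sharp, w) \to \K(u^\sharp f, wy_B), \qquad \beta \mapsto \beta y_B \circ u^\sharp c_f. \]
This is bijective because $u^\sharp$ preserves the left extension $f^\sharp$. So the colimit is strongly $y_A$-absolute.

For general $e$, restricting the cocone along $e$ exhibits $f^\sharp e$ as $TB(y_B, e) \wc f$, by \eqref{lift-restriction}. By \eqref{restriction-composite}, the comparison $TA(y_A, f) \odot TB(y_B, e) \tto TA(y_A, f^\sharp e)$ is obtained from the preceding one by composing with $TB(1, e)$. It is therefore invertible.
\end{proof}

\section{The representation theorem}
\label{representation}

\begin{theorem}
\label{main}
Let $\K$ be a small 2-category with a 1-cell $y_A \colon A \to TA$ for each object $A$. The following are equivalent.
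\begin{enumerate}
  \item The family $(y_A)_A$ is a fully faithful KZ-doctrine.
  \item There are a locally finitely presentable symmetric monoidal closed category $\V$, a full embedding $S \colon \K \to \VCat$, and a small set $\Psi$ of small weights, such that each $Sy_A$ is a free $\Psi$-cocompletion.
  \item $\K$ is the tight 2-category of a strict virtual equipment in which, for some class of weights $\Phi$, each $y_A$ is a $\Phi$-cocompletion.
\end{enumerate}
The virtual equipment in (3) may be chosen to have all composites, right lifts and right extensions. For any data as in (2), an object $A$ is a pseudo algebra if and only if $SA$ is $\Psi$-cocomplete, and a 1-cell $h$ between pseudo algebras is a pseudo morphism if and only if $Sh$ is $\Psi$-cocontinuous.
\end{theorem}

\begin{proof}
(1) $\implies$ (2). Let $\Z$ be the set of objects $TA$. Let $\X$ be the full sub-virtual double category of $\Coc(\K, \Z)$ with all the objects and tight-cells, and with one loose-cell $C(f, g)$ for each cospan $(f, g)$ in $\K$. These loose-cells include the loose-identities and are closed under restriction, up to isomorphism. So $\X$ is a small virtual equipment.

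The universal properties in Proposition~\ref{KZ-equipment} concern only loose-cells of this form, and so they continue to hold in $\X$. By part (1) of that proposition, the tight 2-category of $\X$ is $\K$, so Theorem~\ref{embedding} provides a full embedding $S \colon \K \to \VCat$. Let $\Phi$ be the set of all the weights $TB(y_B, e)$. By parts (2) and (3), each $y_A$ satisfies the hypotheses of Theorem~\ref{cocompletions}. So each $Sy_A$ is a free $\Psi$-cocompletion, where $\Psi := \Phi^\flat$.

(2) $\implies$ (3). Let $\Y$ have the objects and 1-cells of $\K$ as its objects and tight-cells, the $\V$-distributors $SB \lto SA$ as its loose-cells $B \lto A$, and 2-cells as in $\VCat$. This is a strict virtual equipment with tight 2-category $\K$. It has all composites, right lifts and right extensions, computed as in $\VCat$.

Let $\Phi$ consist of the weights $TB(y_B, 1)$. We verify the conditions of Proposition~\ref{AM} for $y_A$. It is dense and fully faithful because $Sy_A$ is, and the conditions on $TA(y_A, 1)$ are immediate. Let $f \colon B \to TA$. By Proposition~\ref{Kelly}, $Sf$ has a $\Psi$-cocontinuous pointwise left extension along $Sy_B$. As $S$ is a full embedding, we may take this to be $Sg$ for some $g \colon TB \to TA$, and then $g = TB(y_B, 1) \wc f$ in $\Y$. The nerve $N \colon STA \to [(SA)\op, \V]$ is $\Psi$-cocontinuous. Hence so is $N \circ Sg$, which is therefore the pointwise left extension of $N \circ Sf$. Since colimits of presheaves are computed objectwise as coends, this says that $TA(y_A, f) \odot TB(y_B, 1) \tto TA(y_A, g)$ is invertible. So the colimit is $y_A$-absolute.

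(3) $\implies$ (1). Each $y_A$ is fully faithful in the virtual equipment by Proposition~\ref{AM}, and hence in $\K$. That the $y_A$ form the unit of a lax-idempotent pseudomonad is \cite[Proposition~6.34]{AM26}.

Finally, suppose given data as in (2). An object $A$ is a pseudo algebra if and only if $y_A$ has a left adjoint. Since $S$ is a full embedding, this holds if and only if $Sy_A$ has one, that is, if and only if $SA$ is $\Psi$-cocomplete. In this case, for $f \colon C \to A$, the pointwise left extension of $Sf$ along $Sy_C$ lies in the image of $S$ up to isomorphism, and so is the image of the left extension $f^\sharp$ in $\K$. By Proposition~\ref{Kelly}, a 1-cell $g \colon TC \to A$ is therefore the left extension of $gy_C$ if and only if $Sg$ is $\Psi$-cocontinuous. Thus a 1-cell $h \colon A \to B$ between pseudo algebras is a pseudo morphism if and only if $Sh \circ S(f^\sharp)$ is $\Psi$-cocontinuous for every $f \colon C \to A$. This holds if $Sh$ is $\Psi$-cocontinuous. The converse follows by taking $f = 1_A$, as noted after Proposition~\ref{Kelly}.
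\end{proof}

Since $\V$ is symmetric, we may apply the theorem to $\K^{\mathrm{co}}$ and take opposite $\V$-categories. Thus the colax-idempotent pseudomonads with fully faithful unit are exactly the restrictions of free completions under classes of limits.

\begin{remark}[Presheaf objects]
We may also arrange for each $TA$ to be a presheaf object in the sense of \cite[Definition~3.2]{AM26}. Replace the loose-cells of $\Y$ by triples $(P, f, g)$ standing for $P(f, g)$, with restrictions $(P, f, g)(a, b) := (P, fa, gb)$. This gives an equivalent strict virtual equipment. In it, $\pi_A := (TA(y_A, 1), 1, 1)$ is dense, and distinct tight-cells $e$ have distinct restrictions $\pi_A(1, e)$. Hence $\pi_A$ exhibits $TA$ as the presheaf object for the class of all such restrictions.
\end{remark}

\begin{remark}[Weaker hypotheses]
\label{weaker}
Full faithfulness of the doctrine was used in (1) $\implies$ (2) only to identify the tight 2-category. For an arbitrary KZ-doctrine we still obtain a 2-functor $S \colon \K \to \VCat$ sending each $y_A$ to a free $\Psi$-cocompletion. It is an equivalence on $\K(A, B)$ whenever $y_B$ is fully faithful, and in particular whenever $B$ is a pseudo algebra.

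Nor did that argument require $y_A$ to be defined for every object $A$. It therefore applies to lax-idempotent pseudomonads relative to a full inclusion~\cite{FGHW18}, such as presheaf constructions defined only on small objects. In this case $S$ is an equivalence on $\K(A, B)$ whenever $y_B$ is defined and fully faithful. It is also an equivalence whenever $B \in \Z$, by Lemma~\ref{Yoneda}.
\end{remark}

\section{Context and examples}
\label{examples}

\subsection{Cocompletions of category-like structures}

\begin{example}
Theorem~\ref{main} applies to the completions of finitely complete categories under lex colimits~\cite{GL12}, to the free monoidal cocompletion~\cite{Wal19}, to free opfibrations~\cite{Str74}, and to the symmetric topos~\cite{BF99}. Each is therefore a free cocompletion of enriched categories, and a $\Phi$-cocompletion in a virtual equipment.

For instance, there is a symmetric base $\V$ for which finitely complete categories and finitely continuous functors form a full sub-2-category of $\VCat$, in such a way that exactness is cocompleteness for a class of weights and the exact completion is the free cocompletion. The compatibility between limits and colimits in an exact category is absorbed into the enrichment.
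\end{example}

More generally, the theorem and Remark~\ref{weaker} confirm the expectation of \cite[\S1]{AM26} for every notion of cocompletion that forms a fully faithful KZ-doctrine, relative or not. Note that the loose-cells are manufactured from the doctrine. We do not claim that they agree with a notion of distributor given in advance.

\begin{example}
Let $\mathcal W$ be a monoidal category, a bicategory, or a normal virtual bicategory. The $\mathcal W$-categories form a virtual equipment~\cite[\S9]{AM26}. By Theorem~\ref{embedding} and Proposition~\ref{colimits}, after enlarging the universe they form a full sub-2-category of $\VCat$ for a symmetric base $\V$, with the same weighted limits and colimits. When $\mathcal W$ is a locally cocomplete bicategory, distributors between small $\mathcal W$-categories compose. Applying Corollary~\ref{AM-cocompletions} to their equipment shows that a single embedding respects all the free completions and cocompletions that exist in it.
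\end{example}

\subsection{The choice of base}

We end with two examples showing that the base in Theorem~\ref{main} cannot be prescribed. First, it cannot always be cartesian. If the unit of $\V$ is terminal, then constant $\V$-functors exist, so any two $\V$-categories have a $\V$-functor between them in at least one direction. Hence the discrete 2-category with two objects, which carries the identity doctrine, has no full embedding into $\VCat$.

Second, even when $\K$ is already a 2-category of enriched categories, the given enrichment may not exhibit the doctrine as a cocompletion.

\begin{example}
\label{involutions}
Let $C_2$ be the group of order two, viewed as a category. Say that a category $\B$ \emph{has free involutions} if the forgetful functor $\B^{C_2} \to \B$ has a left adjoint $G$. Equivalently, $\B$ admits left extensions along $1 \to C_2$, which need not be pointwise. If $\B$ has binary coproducts, then $Gb = b + b$. By the main theorem of \cite{DLS24}, together with the reduction of weak Kan injectivity to Kan injectivity given there, the small categories with free involutions are the pseudo algebras for a KZ-doctrine $T$ on $\Cat$. The pseudo morphisms are the functors preserving free involutions.

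This doctrine is fully faithful. To see this, write $Nx := T\A(y_\A-, x)$. Let $\C$ be a small full subcategory of presheaves on $\A$ that is closed under binary coproducts and contains the representables and each $Nx$. The comma category $\C \downarrow N$ has free involutions, preserved by both projections: that on $p \to Nx$ is the equivariant map $p + p \to NGx$ extending $p \to Nx \to NGx$. So the functor $a \mapsto (\A(-, a) \to Ny_\A a)$ extends to a pseudo morphism $T\A \to \C \downarrow N$, whose second component is isomorphic to the identity under $\A$. We obtain a pseudo morphism $F \colon T\A \to \C$ extending the Yoneda embedding, and a natural transformation $F \tto N$ whose component at $y_\A a$ is the action of $y_\A$ on morphisms into $a$. The existence of $F$ shows that $y_\A$ is faithful. Naturality at a morphism $y_\A a \to y_\A b$, evaluated at $1_a$, shows that $y_\A$ is full.

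However, $T$ is not the free cocompletion under any class $\Psi$ of $\Set$-weights. If it were, then $T1$ would be equivalent to a full subcategory of $\Set$ containing a singleton $*$. The set $s := G{*}$ would have at least two elements, because $F$ sends the unit $* \to G{*}$ and its translate under the involution to the two coprojections $1 \to 1 + 1$. By Proposition~\ref{Kelly}, every pseudo algebra would have copowers by $s$. Now the category $\{ a \rightrightarrows b \}$ has no nontrivial involutions, so it is a pseudo algebra. But it has no copower $s \cdot a$, since such an object would have at least four morphisms to $b$.

By Theorem~\ref{main}, $T$ does become a free cocompletion once $\Cat$ is fully embedded into $\VCat$ for a suitable base $\V$.
\end{example}

\end{document}
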